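\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathcal A}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\GG{{\mathcal G}}
\def\CC{{\mathfrak C}}
\def\n{{\mathfrak n}}
\def\g{{\mathfrak g}}
\def\K{{\mathbb K}}
\def\s{{\mathbf s}}
\def\Th{\Theta}
\def\ep{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Deformation by dual cocycles and twisted crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An action of a locally compact group $G$ on a $C^*$-algebra and a dual unitary $2$-cocycle on $G$ give rise to a deformed algebra and to a twisted crossed product. For Rieffel's deformation the latter is known to be the stabilization of the former. We prove that this remains true for every dual cocycle if $G$ is nilpotent, or compactly generated of polynomial growth. For almost connected $G$ we prove that it holds for all actions if and only if the canonical weight of the cocycle is a trace, and we show that this criterion fails for general groups. In particular, every cocycle deformation of a separable $C^*$-algebra by a simply connected nilpotent Lie group preserves $K$-theory.
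\end{abstract}

\section{Introduction}

Rieffel \cite{Ri} showed how an action of a symplectic vector space $\Xi$ can be used to deform the product of a $C^*$-algebra $\A$. Belti\c t\u a and M\u antoiu \cite{BM} proved that tensoring the deformed algebra with the compact operators gives the crossed product of $\A$ by $\Xi$, twisted by the symplectic cocycle. Questions about ideals, representations and $K$-theory of the deformation thus become questions about crossed products.

Both constructions have since been generalized. Building on Kasprzak's approach \cite{Kp}, Bhowmick, Neshveyev and Sangha \cite{BNS} treated coactions and Borel cocycles, which covers actions of all abelian groups; see also \cite{Ne}. For an action of a non-abelian group $G$ the parameter is a \emph{dual cocycle} $\Omega$. Neshveyev and Tuset \cite{NT} defined the deformation $\A_\Omega$ in this setting, and even for quantum groups. They proved the stable isomorphism under the hypothesis that $\Omega$ is \emph{regular}. This hypothesis amounts to the validity of the isomorphism for $\A=\mathbb C$. It is automatic for abelian and for compact groups, but they left open the problem of finding manageable conditions for it, even for genuine groups. Later work relates regularity to that of the twisted quantum group \cite{BC} and characterizes it for cocycles on compact quantum groups \cite{DMN}.

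In this article we solve the problem for all almost connected groups, in particular for all connected Lie groups. The twisted group von Neumann algebra of $\Omega$ carries a canonical weight $\varphi$, obtained by integrating over $G$. We show that \emph{the stable isomorphism holds for all $\A$ if and only if $\varphi$ is a trace}. We also show that \emph{no hypothesis on $\Omega$ is needed if $G$ is nilpotent, or compactly generated of polynomial growth}, and we give an exact criterion for totally disconnected groups. These statements make up Theorem \ref{main}.

The main tool is a stationary random path in $G$, whose law is given by the norms of long products of translates of one element. If $\varphi$ is not a trace, the modular operator grows exponentially on these products. For groups of polynomial growth this contradicts a Sobolev type estimate. The idea of playing the two growth rates against each other is due to H\o egh-Krohn, Landstad and St\o rmer \cite{HLS}, and we obtain a non-compact version of their theorem on ergodic actions. For a general almost connected group, the multiplicative ergodic theorem allows us to factorize the products in a way that is incompatible with regularity. The result has a classical analogue: the flat connection of a symplectic Lie group is complete exactly when the group is unimodular \cite{LM}.

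In the last section we deduce invariance of $K$-theory and of nuclearity. We also recover the theorem of \cite{BM} in its original form, with $\Xi$ replaced by any unimodular group for which the twisted group von Neumann algebra is a type I factor. Two examples show that the isomorphism can fail for a connected solvable group, and that for a group which is not almost connected it can hold although $\varphi$ is not a trace. We do not have a single structural criterion covering all locally compact groups.

\section{Algebras associated to a dual cocycle}

Throughout, $G$ is a second countable locally compact group with left Haar measure $dg$ and modular function $\Delta$. We set $(\lambda_tf)(g)=f(t^{-1}g)$ and $(\rho_tf)(g)=\Delta(t)^{1/2}f(gt)$. Square brackets denote closed linear spans, $C^*$-tensor products are minimal, and scalar products are linear in the first variable.

A \emph{dual cocycle} is a unitary $\Omega\in W^*(G)\bar\otimes W^*(G)$ such that
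$$
(\Omega\otimes1)(\hat\Delta\otimes{\rm id})(\Omega)=(1\otimes\Omega)({\rm id}\otimes\hat\Delta)(\Omega),
$$
where $\hat\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$. Let $(\hat W\xi)(g,h)=\xi(hg,h)$. For $f$ in the Fourier algebra $A(G)=W^*(G)_*$ put $\pi_\Omega(f)=(f\otimes{\rm id})(\hat W\Omega^*)$, and define
$$
B:=[\pi_\Omega(A(G))],\qquad N:=B'',\qquad \beta_g:=\Ad\rho_g .
$$
We use only the following facts from \cite{VV,DC}; they are collected in \cite[Sect.~2]{NT} and \cite[Sect.~2]{BGNT1}.

\begin{itemize}
\item[(F1)] $B$ is a nondegenerate $C^*$-algebra on which $\beta$ is a strongly continuous action.
\item[(F2)] The action $\beta$ on $N$ is \emph{ergodic and integrable}: $N^\beta=\mathbb C1$, and $\varphi(a)1=\int_G\beta_g(a)\,dg$ defines a normal semifinite faithful weight $\varphi$ on $N$.
\end{itemize}
Let $\n=\{x\in N\mid\varphi(x^*x)<\infty\}$, let $\Lambda:\n\to\HH$ be the GNS map and put $\|x\|_2=\|\Lambda x\|$. The formula $U_g\Lambda x=\Delta(g)^{1/2}\Lambda\beta_g(x)$ defines a unitary representation implementing $\beta$. We write $U(f)=\int f(g)U_g\,dg$.
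\begin{itemize}
\item[(F3)] One can take $\HH=L^2(G)$, with $U=\rho$ and $(\Lambda\pi_\Omega(f))(g)=f(g^{-1})$ for $f\in A(G)\cap C_c(G)$. Hence $B\cap\n$ is dense in $B$ and $\Lambda(B\cap\n)$ is dense in $\HH$.
\item[(F4)] The \emph{Galois map} $\GG:\HH\otimes\HH\to L^2(G;\HH)$, defined by $\GG(\Lambda x\otimes\eta)(g)=\beta_g(x)\eta$ and isometric by (F2), is unitary.
\end{itemize}

The modular operator $\nabla$ and the modular conjugation $J$ of $\varphi$ commute with $U$. The weight $\varphi$ is a trace exactly when $\nabla=1$. We denote by $P_r$ the spectral projection of $\log\nabla$ for $[r,\infty)$, and by $\nu_\xi$ the spectral measure of $\log\nabla$ at a vector $\xi$. Since $J\nabla J=\nabla^{-1}$, the measure $\nu_{J\xi}$ is the reflection of $\nu_\xi$.

Let $\Th$ be a strongly continuous action of $G$ on a $C^*$-algebra $\A\subset\mathbb B(\mathcal K)$. The \emph{deformation} $\A_\Omega$ is the $C^*$-algebra on $\HH\otimes\mathcal K$ generated by the weak integrals
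\begin{equation}\label{gen}
\int_G\beta_g(y^*x)\otimes\Th_g(a)\,dg,\qquad x,y\in\n,\ a\in\A .
\end{equation}
This is the form taken for groups by the definition of \cite{NT}; see Section 4 there. The \emph{twisted crossed product} is
$$
\CC_\Omega(\A):=(B\otimes\A)\rtimes_{\beta\otimes\Th,r}G .
$$
By Fell's absorption principle it is the algebra denoted by $\hat G^{\rm op}\ltimes_\Omega G\ltimes\A$ in \cite{NT}.

\section{The canonical mapping}

For $b\in N$ let $\tilde b$ be the operator of multiplication by $g\mapsto\beta_g(b)$ on $L^2(G;\HH)$. For $b'\in N'$, $t\in G$ and $\tau\in\mathbb R$, the definition of $\GG$ gives
\begin{equation}\label{int}
\begin{gathered}
\GG(b\otimes1)=\tilde b\,\GG,\qquad \GG(1\otimes b')=(1\otimes b')\GG,\\
\GG(U_t\otimes1)=(\rho_t\otimes1)\GG,\qquad \GG(1\otimes U_t)=(\lambda_t\otimes U_t)\GG,\\
\GG(\nabla^{i\tau}\otimes\nabla^{i\tau})=(1\otimes\nabla^{i\tau})\GG .
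\end{gathered}
\end{equation}

The next lemma uses only (F2). We write $\|f\|_\Delta=\|\Delta^{1/2}f\|_{L^2(G)}$.

\begin{Lemma}\label{est}
Let $f\in C_c(G)$, $z\in\n$, $\zeta\in\HH$ and $r\in\mathbb R$.
\begin{itemize}
\item[\rm(a)] $U(f)\zeta=\Lambda x$ for some $x\in\n$ with $\|x\|\le\|f\|_\Delta\|\zeta\|$.
\item[\rm(b)] $\|zU(f)\|\le\|f\|_\Delta\|z\|_2$.
\item[\rm(c)] $zU(f)P_r$ is a Hilbert--Schmidt operator, with Hilbert--Schmidt norm at most $e^{-r/2}\|f\|_\Delta\|z\|_2$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $y\in\n$ and $\eta\in\HH$ we have
$$
\int\|\beta_g(y)\eta\|^2dg=\int\|yU_g\eta\|^2\Delta(g)^{-1}dg=\|y\|_2^2\|\eta\|^2 .
$$
The Cauchy--Schwarz inequality gives (b), and (a) for $\zeta\in\Lambda(\n)$. The general case of (a) follows because $\Lambda$ is closed.

Recall that $JzJ\Lambda y=yJ\Lambda z$ for $y,z\in\n$. Hence, for $x\in\n\cap\n^*$,
$$
JzU(f)\nabla^{1/2}\Lambda x=JzJ\,U(\bar f)\Lambda(x^*)=\int\overline{f(g)}\Delta(g)^{1/2}\beta_g(x^*)J\Lambda z\,dg .
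$$
It follows that
$$
\langle zU(f)\nabla^{1/2}\Lambda x,J\eta\rangle=\langle\Lambda x\otimes\eta,\GG^*(\Delta^{1/2}\bar f\otimes J\Lambda z)\rangle .
$$
As $\Lambda(\n\cap\n^*)$ is a core for $\nabla^{1/2}$, the operator $zU(f)\nabla^{1/2}$ has an extension with Hilbert--Schmidt norm at most $\|f\|_\Delta\|z\|_2$. Multiplying by $\nabla^{-1/2}P_r$ gives (c).
\end{proof}

We realize $\CC_\Omega(\A)$ on $L^2(G;\HH\otimes\mathcal K)$, where $G$ acts by $\rho$ and $b\otimes a$ acts by multiplication by $g\mapsto\beta_g(b)\otimes\Th_g(a)$.

\begin{Definition}
The \emph{canonical mapping} is the faithful representation
$$
M:\CC_\Omega(\A)\to\mathbb B(\HH\otimes\HH\otimes\mathcal K),\qquad M(T)=(\GG^*\otimes1)T(\GG\otimes1).
$$
Following \cite{NT}, we call $\Omega$ \emph{regular} if $[B\,U(C_c(G))]=\K(\HH)$.
\end{Definition}

Apart from the reformulation (ii), the following is due to Neshveyev and Tuset \cite{NT}. We include the short proof.

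\begin{Proposition}\label{reg}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\Omega$ is regular;
\item[\rm(ii)] $zU(f)$ is compact for all $z\in\n$ and $f\in C_c(G)$;
\item[\rm(iii)] $M$ maps $\CC_\Omega(\A)$ onto $\K(\HH)\otimes\A_\Omega$ for every $(\A,\Th)$;
\item[\rm(iv)] $\CC_\Omega(\mathbb C)=B\rtimes_rG$ is an elementary $C^*$-algebra.
\end{itemize}
\end{Proposition}

\begin{proof}
By (\ref{int}), $M(B\rtimes_rG)=[B\,U(C_c(G))]\otimes1$. The $C^*$-algebra $[B\,U(C_c(G))]$ is irreducible, since its commutant is $JN^\beta J=\mathbb C1$. So it equals $\K(\HH)$ as soon as it is elementary or contained in $\K(\HH)$. This proves (i)$\Leftrightarrow$(iv) and, with (F3) and Lemma \ref{est}(b), also (i)$\Leftrightarrow$(ii). Since $\mathbb C_\Omega=\mathbb C$, (iii) implies (iv).

Assume (i). Let $\Gamma(a)$ be the conjugate by $\GG^*\otimes1$ of multiplication by $g\mapsto1\otimes\Th_g(a)$. By (\ref{int}) the range of $M$ is $[(\K(\HH)\otimes1)\Gamma(\A)]$. Being self-adjoint, it equals
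$$
[(\K(\HH)\otimes1)\Gamma(\A)(\K(\HH)\otimes1)]=\K(\HH)\otimes E,
$$
where $E$ is the closed span of the slices of $\Gamma(\A)$ in the first leg, that is, of the operators (\ref{gen}). Thus $E$ is a $C^*$-algebra, and so $E=\A_\Omega$.
\end{proof}

\section{Products of translates}\label{prod}

This section also uses only (F2). For $\s=(s_1,\dots,s_n)\in G^n$ we put $g_0=e$ and $g_k=s_1\cdots s_k$. For $x_0,\dots,x_n\in\n$ define
$$
Y(x_0,\dots,x_n;\s):=\beta_{g_n}(x_n)\cdots\beta_{g_1}(x_1)\Lambda x_0 .
$$

\begin{Lemma}\label{fact}
The vector $Y=Y(x_0,\dots,x_n;\s)$ satisfies, for $1\le k\le n$ and $b'\in N'$,
\begin{gather}
\begin{split}
\int_G\|Y\|^2ds_k={}&\|Y(x_0,\dots,x_{k-1};s_1,\dots,s_{k-1})\|^2\\
&\times\|Y(x_k,\dots,x_n;s_{k+1},\dots,s_n)\|^2,
\end{split}\label{f1}\\
\int_{G^n}\|b'Y\|^2d\s=\|b'\Lambda x_0\|^2\,\|x_1\|_2^2\cdots\|x_n\|_2^2,\label{f2}\\
\int_{G^n}\nu_Y\,d\s=\nu_{\Lambda x_0}*\dots*\nu_{\Lambda x_n}.\label{f3}
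\end{gather}
\end{Lemma}

\begin{proof}
We have $Y=\beta_{g_{k-1}s_k}(y)\,Y(x_0,\dots,x_{k-1};s_1,\dots,s_{k-1})$, where $\Lambda y$ is the second vector on the right of (\ref{f1}). So (\ref{f1}) follows from (F2). For (\ref{f2}), move $b'$ next to $\Lambda x_0$ and integrate over $s_n,\dots,s_1$ in turn. In the same way, since the modular group commutes with $\beta$,
$$
\int\langle\nabla^{i\tau}Y,Y\rangle\,d\s=\prod_k\langle\nabla^{i\tau}\Lambda x_k,\Lambda x_k\rangle .
$$
This is the Fourier transform of (\ref{f3}).
\end{proof}

Let $x^1,\dots,x^m\in\n$ satisfy $\sum_i\|x^i\|_2^2=1$. For $I=(i_0,\dots,i_n)$ put
$$
Y_I(\s)=Y(x^{i_0},\dots,x^{i_n};\s),\qquad p_n(\s)=\sum_I\|Y_I(\s)\|^2 .
$$
Then $p_0=1$, and (\ref{f1}) gives
$$
\int p_n(\s)\,ds_k=p_{k-1}(s_1,\dots,s_{k-1})\,p_{n-k}(s_{k+1},\dots,s_n).
$$
So the $p_n$ are the densities of a stationary random sequence $(s_k)_{k\ge1}$ in $G$, in which $(s_1,\dots,s_{k-1})$ is independent of $(s_{k+1},s_{k+2},\dots)$. We call it \emph{the process of} $x^1,\dots,x^m$ and denote its law by $\mathbb P$.

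We shall need to differentiate these products. Note that $\n$ is a Banach algebra for the norm $\|x\|+\|x\|_2$. Let $L\subset G$ be an open subgroup and $K$ a compact normal subgroup of $L$ such that $L/K$ is a Lie group. We call $x\in\n$ \emph{smooth on $L/K$} if it is fixed by $K$ and $L/K\ni t\mapsto\beta_t(x)\in\n$ is smooth. By Lemma \ref{est}(a), this is the case if $\Lambda x=U(f)\zeta$ with $f\in C_c^\infty(L/K)$. By the Gleason--Yamabe theorem \cite{MZ}, $G$ has open almost connected subgroups $L$, and each of them has arbitrarily small subgroups $K$ as above.

Given such a quotient, of dimension $d$, we fix a Euclidean norm on its Lie algebra and let $V_\delta\subset L$ be the preimage of $\exp\{|X|<\delta\}$. For small $\delta$ we fix continuous probability densities $h_\delta$ supported in $V_\delta$ with
\begin{equation}\label{h}
\|h_\delta\|_\Delta=O(\delta^{-d/2}).
\end{equation}

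\section{The $C^*$-algebraic isomorphism}

A Lie group, connected or not, is of \emph{type R} if all eigenvalues of all the operators $\Ad g$ have modulus one. Nilpotent Lie groups and discrete groups are examples. By Losert's structure theorems \cite{Lo}, a compactly generated group of polynomial growth has a compact normal subgroup with quotient a Lie group of type R. We can now state our main result.

\begin{Theorem}\label{main}
For a dual cocycle $\Omega$ on $G$ consider the property
\begin{itemize}
\item[\rm(S)] for every $C^*$-algebra $\A$ with a strongly continuous action of $G$, the canonical mapping is an isomorphism $\CC_\Omega(\A)\to\K(\HH)\otimes\A_\Omega$.
\end{itemize}
\begin{enumerate}
\item If $\varphi$ is a trace, then {\rm(S)} holds.
\item If $G$ is almost connected, then {\rm(S)} holds if and only if $\varphi$ is a trace.
\item If $G$ is totally disconnected, then {\rm(S)} holds if and only if the fixed point algebra $N^K$ is a finite von Neumann algebra for every compact open subgroup $K$.
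\item Property {\rm(S)} holds for every $\Omega$ if $G$ is nilpotent, or if $G$ has a compact normal subgroup with quotient a Lie group of type R. This includes all compactly generated groups of polynomial growth.
\end{enumerate}
When {\rm(S)} fails, $\CC_\Omega(\A)$ and $\A_\Omega$ are not stably isomorphic already for $\A=\mathbb C$.
\end{Theorem}

The proof rests on two propositions, which are established in the next two sections. The first is our non-compact version of the theorem of \cite{HLS}.

\begin{Proposition}\label{growth}
Let $\beta$ be any ergodic integrable action of $G$ on a von Neumann algebra.
\begin{itemize}
\item[\rm(a)] Suppose that $K$ is a compact normal subgroup and $G/K$ is a Lie group of type R. On the isotypic subspace of $\HH$ corresponding to $\sigma\in\hat K$ one has
$(\dim\sigma)^{-2}\le\nabla\le(\dim\sigma)^2$. In particular, $\varphi$ is a trace if $G$ is a Lie group of type R.
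\item[\rm(b)] If $G$ is nilpotent, then $\varphi$ is a trace.
\end{itemize}
\end{Proposition}

\begin{Proposition}\label{converse}
If $G$ is almost connected and $\Omega$ is regular, then $\varphi$ is a trace.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{reg} gives the last assertion, and shows that (S) is equivalent to compactness of all the operators $zU(f)$. If $\varphi$ is a trace, then $P_0=1$ and part 1 follows from Lemma \ref{est}(c). Part 2 follows from part 1 and Proposition \ref{converse}.

The nilpotent case of part 4 follows from Proposition \ref{growth}(b). In the other case, the functions $f\in C_c(G)$ whose right $K$-translates span a finite-dimensional space are dense in $L^1(G)$. For such $f$, the operator $U(f)$ vanishes on all but finitely many isotypic subspaces. By Proposition \ref{growth}(a) we get $U(f)=U(f)P_r$ for some $r$, and Lemma \ref{est}(c) applies again.

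For part 3, let $K$ be a compact open subgroup. Let $p_K=U(|K|^{-1}1_K)$, and let $E_K:N\to N^K$ be the average over $K$. As $\varphi\circ E_K=\varphi$, the restriction of $\varphi$ to $N^K$ is semifinite, with GNS space $p_K\HH$. For positive $a\in N^K$ we have $\varphi(a)1\ge|K|a$. So every projection of finite weight in $N^K$ is a finite sum of minimal projections. Therefore
$$
N^K=\prod_i\mathbb B(\HH_i),\qquad p_K\HH=\bigoplus_i\HH_i\otimes\overline{\HH_i}.
$$
Each block contains a minimal projection of finite weight, and positive elements of finite weight lie in the $c_0$-sum of the $\K(\HH_i)$. Since $(zp_K)^*zp_K=E_K(z^*z)p_K$, all the operators $zp_K$ with $z\in\n$ are compact if and only if all $\HH_i$ are finite-dimensional. It remains to note that the functions that are left invariant under some compact open subgroup are dense in $L^1(G)$.
\end{proof}

\section{Groups of type R}

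In this section we assume only (F2).

\begin{Lemma}\label{key}
Let $x^1,\dots,x^m$ be smooth on some $L/K'$, and suppose that the vectors $\Lambda x^i$ are orthogonal, have norm $m^{-1/2}$ and lie in $P_r\HH$. Let $C\subset G$ be a compact set with $\mathbb P(s_1\in C)\ge3/4$ for their process. Suppose that $C$ lies in an open subgroup $G_1$ with a compact normal subgroup $K$, such that $G_1/K$ is a Lie group of type R and the span of the $x^i$ is $K$-invariant. Then $r\le2\log m$.
\end{Lemma}

\begin{proof}
Put $q_n=\int_{C^n}p_n(\s)\,d\s$ and $q_0=q_{-1}=1$. The independence property of the process gives
$$
q_{n+1}\ge q_n-\tfrac14q_{n-1},\qquad q_{j+k+1}\le q_jq_k .
$$
As in the Lov\'asz local lemma, induction on the first inequality gives
\begin{equation}\label{half}
q_{n+1}\ge q_n/2 .
\end{equation}
By the second inequality $q_n^{1/n}$ converges, and the limit is positive by (\ref{half}). Hence
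\begin{equation}\label{sub}
\max_{0\le k\le n}q_{k-1}q_{n-k-1}\le e^{o(n)}q_n .
\end{equation}

For $\s\in C^n$ consider the positive operator $R(\s)=\sum_I\langle\,\cdot\,,Y_I(\s)\rangle Y_I(\s)$. It has trace $p_n(\s)$ and rank at most $m^{n+1}$. We first show that it is almost invariant under small translations.

The group $G_1$ is unimodular, since $G_1/K$ is of type R. Replacing $(L,K')$ by $(L\cap G_1,K'\cap K)$, we obtain a submersion $L/K'\to G_1/K$. For $g\in G_1$ set
$$
\Phi_g(T)=\sum_i\beta_g(x^i)T\beta_g(x^i)^*,\qquad R_g=\sum_i\langle\,\cdot\,,U_g\Lambda x^i\rangle U_g\Lambda x^i .
$$
As $K$ transforms the $x^i$ by unitary matrices, these are smooth functions on $G_1/K$. Moreover
$$
U_tR(\s)U_t^*=\Phi_{tg_n}\cdots\Phi_{tg_1}(R_t),\qquad t\in G_1 .
$$
Let $X_1,\dots,X_d$ be an orthonormal basis of the Lie algebra of $G_1/K$. Let $x^i_j\in\n$ be the derivative of $x^i$ along a fixed lift of $X_j$, and let $Y_I^{k,j}$ be $Y_I$ with the factor $x^{i_k}$ replaced by $x^{i_k}_j$. By the Leibniz rule, the derivative of $t\mapsto U_tR(\s)U_t^*$ at $e$ in the direction $X$ is
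$$
\sum_{k,j,I}\big(\Ad(g_k^{-1})X\big)_j\Big(\langle\,\cdot\,,Y_I\rangle Y_I^{k,j}+\langle\,\cdot\,,Y_I^{k,j}\rangle Y_I\Big).
$$
The Berger--Wang theorem \cite{BW} says that, for a bounded set of matrices, the largest norm and the largest spectral radius of products of length $n$ have the same exponential growth rate. So $\|\Ad g_k^{-1}\|\le e^{o(n)}$, uniformly in $k\le n$ and $\s\in C^n$. Extending the integrations over $s_k$ and $s_{k+1}$, where present, to all of $G$ and using (\ref{f1}), we also get
$$
\int_{C^n}\sum_I\|Y_I^{k,j}\|^2d\s\le q_{k-1}q_{n-k-1}\sum_i\|x^i_j\|_2^2 .
$$
Put $\bar R(\s)=\int h_\delta(t)U_tR(\s)U_t^*dt$, where $h_\delta$ is attached to $G_1/K$. Conjugation by $U_t$ preserves the trace norm, and $2\|Y_I\|\|Y_I^{k,j}\|\le\|Y_I\|^2+\|Y_I^{k,j}\|^2$. Together with (\ref{sub}) this gives, uniformly in small $\delta$,
\begin{equation}\label{inv}
\int_{C^n}\|R(\s)-\bar R(\s)\|_1\,d\s\le\delta\,e^{o(n)}q_n .
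\end{equation}

By (\ref{f3}), $Y_I(\s)\in P_{(n+1)r}\HH$ for almost all $\s$. For $\zeta\in\HH$ we have $\bar R\zeta=\sum_IU(f_I)Y_I$, where $f_I(t)=h_\delta(t)\langle\zeta,U_tY_I\rangle$. Lemma \ref{est}(c) therefore gives, for $z\in\n$,
$$
\|z\bar R(\s)\|\le e^{-(n+1)r/2}\|h_\delta\|_\Delta\|z\|_2\,p_n(\s).
$$
Compressing by the range projection of $zRz^*$, we see that
$$
\Tr(zRz^*)\le m^{n+1}\|z\bar R\|\,\|z\|+\|z\|^2\|R-\bar R\|_1 .
$$
Take $z=\beta_{g_{n+1}}(x^i)$, which has the same two norms as $x^i$. Sum over $i$ and integrate over $C^{n+1}$. By (\ref{h}) and (\ref{inv}),
$$
q_{n+1}\le c\big(m^ne^{-nr/2}\delta^{-d/2}+\delta\,e^{o(n)}\big)q_n,
$$
with $c$ independent of $n$ and $\delta$. If $r>2\log m$, the choice $\delta=e^{-\ep n}$ with $\ep>0$ small gives $q_{n+1}/q_n\to0$. This contradicts (\ref{half}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
(a) Let $p_\sigma$ be the isotypic projection and suppose that $0\ne\zeta\in P_rp_\sigma\HH$. The preimage $L$ of the identity component of $G/K$ is open and almost connected. Choose a Lie quotient $L/K'$ and $f\in C_c^\infty(L/K')$ with $p_\sigma U(f)\zeta\ne0$. The $K$-translates of this vector span a finite-dimensional subspace of $P_r\HH$, consisting of vectors $U(f')\zeta$ with $f'\in C_c^\infty(L/K')$. This subspace contains a copy of $\sigma$. Lemma \ref{key}, with $G_1=G$ and $m=\dim\sigma$, gives $r\le2\log\dim\sigma$. This is the upper bound. The lower bound follows because $Jp_\sigma J=p_{\bar\sigma}$.

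(b) If $\nabla\ne1$, then $P_r\ne0$ for some $r>0$. Choose $x$ smooth on some $L/K'$, with $L$ almost connected, such that $\Lambda x$ is a unit vector in $P_r\HH$. Choose $C$ as in Lemma \ref{key}. The open subgroup $G_1$ generated by $L$ and $C$ is compactly generated and nilpotent. By \cite{HLM} it has arbitrarily small compact normal subgroups $K$ with Lie quotient. As $L/K'$ has no small subgroups, we can take $K\subset K'$. Lemma \ref{key} with $m=1$ now gives $r\le0$, a contradiction.
\end{proof}

\section{Almost connected groups}

This section is devoted to the proof of Proposition \ref{converse}. We assume that $G$ is almost connected, $\Omega$ is regular and $\nabla\ne1$, and we derive a contradiction.

Choose $\zeta\ne0$ such that $\nu_\zeta$ has compact support in $(0,\infty)$. Choose also $0\ne z\in\n$ with compact spectrum for the modular group, by convolving an element of $\n$ with a function whose Fourier transform has compact support. There are a compact normal subgroup $K$ with $G/K$ Lie and a real $f\in C_c^\infty(G/K)$ such that $U(f)\zeta\ne0$ and $zU(f)\ne0$. From now on the word ``smooth'', the Lie algebra $\g$, its dimension $d$, and $\exp$, $\Ad$, $V_\delta$, $h_\delta$ all refer to $G/K$. The function
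$$
\ell(g)=\log\max\{1,\|\Ad g\|,\|\Ad g^{-1}\|\}
$$
on $G$ is continuous, symmetric and subadditive.

\begin{Lemma}\label{loc}
There is a smooth $x\in\n$ with $\|x\|_2=1$ such that $\nu_{\Lambda x}$ has a finite first moment and positive mean, and
$$
\int_G\ell(g)\|\beta_g(x)\Lambda x\|^2dg<\infty .
$$
\end{Lemma}

\begin{proof}
We use a decay argument of Combes--Thomas type \cite{CT}. Let $D\ge0$ be a self-adjoint operator and $E_r=1_{(r,\infty)}(D)$. Let $T$ be a compact operator of \emph{finite propagation} for $D$, meaning that $E_{r+c}T=E_{r+c}TE_r$ for some $c>0$ and all $r$. If $T\xi=\mu\xi$ with $\mu\ne0$, then
$$
|\mu|\,\|E_{r+c}\xi\|\le\|E_{r+c}T\|\,\|E_r\xi\| .
$$
Since $\|E_rT\|\to0$, the norms $\|E_r\xi\|$ decay exponentially.

The operator $T=U(f)^*z^*zU(f)$ is nonzero and positive, and it is compact by regularity. Let $\xi$ be a unit eigenvector with nonzero eigenvalue. By the choice of $z$, the operator $T$ has finite propagation for $|\log\nabla|$. So $\nu_\xi$ has a finite first moment. Both $\xi$ and $J\xi$ lie in $U(f)^*\HH$. Hence
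$$
\xi=\Lambda u,\qquad J\xi=\Lambda v,\qquad U(f)\zeta=\Lambda w
$$
for smooth $u,v,w$. By (\ref{int}), the compact operator $\GG(T\otimes JTJ)\GG^*$ is a product of multiplication operators and of integrals of translations over compact sets. So it has finite propagation for multiplication by $\ell$. It has the eigenvector $\GG(\xi\otimes J\xi)$, whence
\begin{equation}\label{uv}
\int\ell(g)\|\beta_g(u)\Lambda v\|^2dg<\infty .
\end{equation}

The measure $\nu_\xi*\nu_{\Lambda w}*\nu_{J\xi}$ has a finite first moment. Its mean is positive, because the means of $\nu_\xi$ and $\nu_{J\xi}$ cancel. By (\ref{f3}) there are $g_1,g_2\in G$ such that the same two properties hold for $\nu_{\Lambda x}$, where
$$
x=\beta_{g_2}(v)\beta_{g_1}(w)u .
$$
This element is smooth and nonzero. By Lemma \ref{est}(a), each of $y=u$ and $y=\beta_{g_1}(w)$ satisfies $\Lambda y=J\Lambda y'$ for some $y'\in\n$, so that $\Lambda(by)=Jy'J\Lambda b$ for $b\in\n$. Thus $\Lambda x\in N'U_{g_2}\Lambda v$, while $x\in Nu$. It follows that
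$$
\|\beta_g(x)\Lambda x\|\le{\rm const}\cdot\|\beta_{g_2^{-1}g}(u)\Lambda v\| .
$$
Now use (\ref{uv}) and normalize $x$.
\end{proof}

Fix such an $x$, and let $\alpha>0$ be the mean of $\nu_{\Lambda x}$. Let $(s_k)$ be the process of $x$, so that $\mathbb E\,\ell(s_1)<\infty$. Put $A_k=\Ad g_k^{-1}$ and fix $\ep>0$ with $\ep d<\alpha/4$. The next lemma says that a group element which is small when seen from both ends of the path is small when seen from any point of it.

\begin{Lemma}\label{convex}
Almost surely there is $c<\infty$ with the following property. If $n\ge1$ and $X,X'\in\g$ satisfy $\exp(A_nX)=\exp X'$ and $r:=|X|+e^{\ep n}|X'|\le1/c$, then
$$
|A_kX|\le c\,r\,(k+1)^{-2},\qquad0\le k\le n .
$$
\end{Lemma}

\begin{proof}
We use Oseledets' theorem in the following form \cite{Ka,KM}. Let $A_n=M_n\cdots M_1$, where $(M_k)$ is a stationary sequence of invertible matrices with $\mathbb E\log^+\|M_1^{\pm1}\|<\infty$. Then almost surely there is a positive definite $S$ such that $\log\|A_nS^{-n}\|$ and $\log\|S^nA_n^{-1}\|$ are $o(n)$.

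Let $\Pi$ be the spectral projection of $S$ for $[1,\infty)$, and choose $a>0$ with $\|S(1-\Pi)\|\le e^{-a}$. Put $\ep'=\min(a,\ep)/3$, and choose $c_1\ge1$ such that $\|A_kS^{-k}\|$ and $\|S^kA_k^{-1}\|$ are at most $c_1e^{\ep'k}$ for all $k$. For $X\in\g$ and $k\le n$,
\begin{align*}
|A_kX|&\le c_1e^{\ep'k}\big(e^{-ak}|X|+|S^nX|\big)\le c_1e^{(\ep'-a)k}|X|+c_1^2e^{2\ep'n}|A_nX|\\
&\le c_2(k+1)^{-2}\big(|X|+e^{\ep n}|A_nX|\big).
\end{align*}
It remains to prove that $A_nX=X'$ when $r$ is below a threshold independent of $n$.

Put $X''=A_n^{-1}X'$, so that $\exp X=\exp X''$. The operators $\ad X''$ and $\ad X'$ are conjugate. So for small $r$ all eigenvalues of $\ad X$ and $\ad X''$ have modulus less than $\pi$. These two operators have the same exponential, hence are equal. Thus $Z=X-X''$ lies in the center $\mathfrak z$ of $\g$, and $\exp Z=e$. Moreover
$$
|\Pi Z|\le|X|+|S^nA_n^{-1}X'|\le c_1r .
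$$
Since $G/K$ has finitely many components, its orbits in $\mathfrak z$ are finite. On the other hand, $A_k\to0$ on $\ker\Pi$. So $\Pi$ is injective on $\mathfrak z$, and $|Z|\le c_3r$. For small $r$, the equality $\exp Z=e$ forces $Z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
Put $\gamma=1/20$.

\emph{Step 1. Cut-offs.} There are positive contractions in $\n$ converging strongly to $1$. Averaging their translates against a fixed probability density in $C_c(G/K)$, we find a $K$-fixed positive contraction $a\in\n$ such that $t\mapsto\beta_t(a)$ is norm continuous and
\begin{equation}\label{a}
\|(1-a)\Lambda x\|^2+\|(1-JaJ)\Lambda x\|^2\le\gamma^2/10 .
\end{equation}
For small $\delta$, let $f_\delta$ be the function on $G$ that vanishes outside $V_\delta$ and equals $1-|X|/\delta$ over $\exp X$ for $|X|<\delta$. Let $\mu_\delta$ be the normalized restriction of Haar measure to $V_{4\delta}$. There is $\theta\in(0,1/2)$ such that, for all small $\delta$ and all $t\in V_{\theta\delta}$,
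\begin{equation}\label{bump}
|\lambda_tf_\delta-f_\delta|\le\gamma\,\lambda(\mu_\delta)f_\delta,\qquad|\rho_tf_\delta-f_\delta|\le\gamma\,\rho(\mu_\delta)f_\delta .
\end{equation}
Indeed, the left sides vanish outside $V_{2\delta}$ and are $O(\theta)$ uniformly in $\delta$. On $V_{2\delta}$, the functions $\lambda(\mu_\delta)f_\delta$ and $\rho(\mu_\delta)f_\delta$ have a positive lower bound independent of $\delta$.

\emph{Step 2. Choice of a path.} Let $Y=Y(x,\dots,x;\s)$, so that $(s_1,\dots,s_n)$ has law $\|Y\|^2d\s$. Let $Y^{k,j}$ be $Y$ with the $k$-th factor $x$ replaced by its derivative along the $j$-th vector of an orthonormal basis of $\g$. Put $\Sigma=\sum_{k,j}(k+1)^{-2}\|Y^{k,j}\|$. By (\ref{f2}), the norm of $\Sigma$ in $L^2(G^n)$ is bounded independently of $n$. Also by (\ref{f2}),
$$
\int\big(\|\beta_{g_n}(1-a)Y\|^2+\|(1-JaJ)Y\|^2\big)d\s
$$
equals the left side of (\ref{a}). By (\ref{f3}) and the weak law of large numbers, $\int\|(1-P_{\alpha n/2})Y\|^2d\s\to0$.

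For a measurable function $\phi\ge0$ on $G^n$ we have $\mathbb P(\phi>\tau\|Y\|)\le\tau^{-2}\int\phi^2d\s$. Combining this with Lemma \ref{convex}, we find a constant $c$ with the following property. For every large $n$ there is $\s\in G^n$ such that $Y\ne0$, $\Sigma\le c\|Y\|$, the conclusion of Lemma \ref{convex} holds for these $n$ and $c$, and $\eta=Y/\|Y\|$, $g=g_n$ satisfy
\begin{equation}\label{good}
\|\beta_g(1-a)\eta\|\le\gamma,\quad\|(1-JaJ)\eta\|\le\gamma,\quad\|(1-P_{\alpha n/2})\eta\|\le\gamma .
\end{equation}

The derivative of $t\mapsto U_tY$ at $e$ in the direction $X$ is
$$
\tfrac12\,d\Delta(X)\,Y+\sum_{k,j}(A_kX)_jY^{k,j},
$$
and its norm dominates $\|U_{\exp X}Y-Y\|$. By Lemma \ref{convex} we can therefore fix $\delta>0$, independent of $n$, such that with $\delta'=\delta e^{-\ep n}$
\begin{equation}\label{almost}
{\rm Re}\,\langle U_t\eta,\eta\rangle\ge\tfrac12\qquad\text{for all }t\in V_{3\delta}\cap gV_{3\delta'}g^{-1}.
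\end{equation}
We take $\delta$ so small that $\|\beta_t(a)-a\|\le\gamma$ for $t\in V_\delta$, and that (\ref{bump}) and $V_\delta V_\delta\subset V_{3\delta}$ hold for $\delta$ and all smaller values.

\emph{Step 3. Factorization.} Define
\begin{gather*}
k_u(t)=f_\delta(t)f_{\delta'}(g^{-1}t^{-1}u),\qquad F(u)=\int k_u(t)\,dt,\\
\Psi(u)=\int k_u(t)\,U_t\eta\,dt,\qquad\psi=\GG^*\Psi/\|F\|_{L^2(G)}\in\HH\otimes\HH .
\end{gather*}
If $k_u(t)k_u(t')\ne0$, then $t'^{-1}t$ lies in the set in (\ref{almost}). Hence $\frac12F(u)^2\le\|\Psi(u)\|^2\le F(u)^2$. Since $\GG$ is unitary,
\begin{equation}\label{norm}
2^{-1/2}\le\|\psi\|\le1 .
\end{equation}

We now use (\ref{int}) to see that $\psi$ is almost fixed by several operators. Applying $\lambda_s\otimes U_s$ to $\Psi$ replaces $f_\delta$ by $\lambda_sf_\delta$. So for $s\in V_{\theta\delta}$, (\ref{bump}) gives
$$
\|((\lambda_s\otimes U_s)\Psi-\Psi)(u)\|\le\gamma\,(\lambda(\mu_\delta)F)(u),
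$$
and the right side has $L^2$-norm at most $\gamma\|F\|_{L^2}$. In the same way, applying $\rho_s\otimes1$ replaces $f_{\delta'}$ by $\rho_sf_{\delta'}$, and for $s\in V_{\theta\delta'}$ the change is dominated by $\gamma\,\rho(\mu_{\delta'})F$. Therefore
$$
\|(1\otimes U(h_{\theta\delta}))\psi-\psi\|\le\gamma,\qquad\|(U(h_{\theta\delta'})\otimes1)\psi-\psi\|\le\gamma .
$$
If $k_u(t)\ne0$, then $u=tgt_1$ with $t,t_1\in V_\delta$. By (\ref{good}) and the choice of $\delta$,
$$
\|\beta_u(1-a)U_t\eta\|=\|\beta_{gt_1}(1-a)\eta\|\le2\gamma,\qquad\|(1-JaJ)U_t\eta\|\le2\gamma .
$$
So each of $a\otimes1$ and $1\otimes JaJ$ moves $\psi$ by at most $2\gamma$. Finally, let $\tilde P$ be the spectral projection of $\log(\nabla\otimes\nabla)$ for $[\alpha n/2,\infty)$. The last inequality in (\ref{good}) gives $\|\tilde P\psi-\psi\|\le\gamma$.

\emph{Step 4. The contradiction.} Consider the contractions
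$$
T_1=a\,U(h_{\theta\delta'}),\qquad T_0=JaJ\,U(h_{\theta\delta})=J\,aU(h_{\theta\delta})\,J .
$$
By Step 3, $\|\psi-(T_1\otimes T_0)\tilde P\psi\|\le7\gamma$. As $\tilde P$ is orthogonal to $(1-P_{\alpha n/4})\otimes(1-P_{\alpha n/4})$, we get from (\ref{norm})
$$
2^{-1/2}\le7\gamma+\|T_1P_{\alpha n/4}\|+\|T_0P_{\alpha n/4}\| .
$$
By Lemma \ref{est}(c) and (\ref{h}), the second term on the right is $O(e^{-\alpha n/8+\ep dn/2})$, which tends to $0$. The operator $T_0$ does not depend on $n$ and is compact by regularity, so the third term also tends to $0$. We arrive at $2^{-1/2}\le7/20$, which is false.
\end{proof}

\section{Applications}

Whenever (S) holds, $\A_\Omega$ and $\CC_\Omega(\A)$ have isomorphic ideal lattices, homeomorphic primitive spectra and equivalent representation theories. The next two statements extend the corollaries of \cite{BM}. The first needs no homotopy between $\Omega$ and the trivial cocycle.

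\begin{Corollary}
Let $G$ be a simply connected solvable Lie group and $\Omega$ a dual cocycle for which $\varphi$ is a trace. This is automatic if $G$ is of type R, for instance nilpotent. If $\A$ is separable, then $\A_\Omega$ and $\A$ are $KK$-equivalent.
\end{Corollary}

\begin{proof}
The group $G$ is an iterated semidirect product of $d=\dim G$ copies of $\mathbb R$. By the Thom isomorphism in $KK$-theory \cite{FS}, $D\rtimes G$ is $KK$-equivalent to $C_0(\mathbb R^d)\otimes D$ for every separable $G$-$C^*$-algebra $D$. Using Theorem \ref{main} for $\A$ and for $\mathbb C$, we get $KK$-equivalences
$$
\A_\Omega\sim(B\otimes\A)\rtimes G\sim C_0(\mathbb R^d)\otimes B\otimes\A\sim(B\rtimes G)\otimes\A\sim\A .
$$
\end{proof}

\begin{Corollary}
If $G$ is nilpotent, or compactly generated of polynomial growth, then $\A_\Omega$ is nuclear if and only if $\A$ is.
\end{Corollary}

\begin{proof}
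The group is amenable, so a $G$-$C^*$-algebra is nuclear exactly when its crossed product is (one direction uses Imai--Takai duality). As $B\rtimes G$ is elementary, $B$ is nuclear. Hence $\A$, $B\otimes\A$, $\CC_\Omega(\A)$ and $\A_\Omega$ are all nuclear as soon as one of them is.
\end{proof}

Suppose now that $N\cong\mathbb B(\LL)$ is a type I factor. Then $\beta=\Ad\pi$ for an irreducible square-integrable projective representation $\pi$, with some cocycle $\omega$, and we can identify $\HH$ with $\LL\otimes\overline\LL$ and $U$ with $\pi\otimes\bar\pi$; see \cite[Sect.~2]{BGNT1}. Since $\varphi\circ\beta_g=\Delta(g)^{-1}\varphi$ and $\beta$ is ergodic, the density of $\varphi$ is scalar exactly when $\Delta=1$. That is,
\begin{equation}\label{uni}
\varphi\text{ is a trace}\iff G\text{ is unimodular}.
\end{equation}
The finite rank operators $z\in\n$ are $\|\cdot\|_2$-dense, and for them $zU(f)\in\K(\LL)\otimes[\bar\pi(L^1(G))]$. By Lemma \ref{est}(b),
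\begin{equation}\label{ccr}
\pi(L^1(G))\subset\K(\LL)\ \Longrightarrow\ \Omega\text{ is regular}.
\end{equation}

\begin{Corollary}\label{typeI}
Assume $N\cong\mathbb B(\LL)$. If $G$ is unimodular, then for every $(\A,\Th)$ the reduced crossed product twisted by $\bar\omega$ satisfies
$$
\A\rtimes_{\Th,r}^{\bar\omega}G\cong\K(\overline\LL)\otimes\A_\Omega .
$$
If $G$ is almost connected and not unimodular, this fails for $\A=\mathbb C$.
\end{Corollary}

\begin{proof}
If $G$ is unimodular, $\n$ consists of the Hilbert--Schmidt operators. By (F3) and irreducibility, $B=\K(\LL)$. As $\beta=\Ad\pi$, we have $\CC_\Omega(\A)\cong\K(\LL)\otimes(\A\rtimes_{\Th,r}^{\bar\omega}G)$. Now compress the isomorphism of Theorem \ref{main} by a minimal projection of $B$.

Conversely, suppose that $C_r^*(G,\bar\omega)$ is elementary. Being square-integrable, $\bar\pi$ defines an irreducible representation of this algebra, which must be by compact operators. If $G$ is almost connected, it is unimodular by (\ref{ccr}), Proposition \ref{converse} and (\ref{uni}).
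\end{proof}

For $G=\Xi$ with the Moyal cocycle, $\pi$ is the Schr\"odinger representation and $\A_\Omega$ is Rieffel's algebra \cite{BNS,Ne}. In that case Corollary \ref{typeI} is the isomorphism theorem of \cite{BM}.

Our two examples use the following construction from \cite[Sects.~2, 3]{BGNT2}. Let $Q$ act on a locally compact abelian group $V$, and let $\eta:Q\to\hat V$ be a continuous $1$-cocycle that is a measure class isomorphism. Then $G=Q\ltimes V$ has a dual cocycle with $N\cong\mathbb B(L^2(Q))$ and
$$
(\pi(q,v)\xi)(q_0)=\overline{\langle\eta(q_0),v\rangle}\,\xi(q^{-1}q_0).
$$

\begin{Remark}
Take $Q=\mathbb C^*$ acting on $\hat V=\mathbb C$ by multiplication, and $\eta(q)=q-1$. Then $G$ is the complex $ax+b$ group, which is connected, solvable and not unimodular. By (\ref{uni}) and Theorem \ref{main}, property (S) fails. So ``nilpotent'' cannot be replaced by ``solvable'' in part 4 of the theorem.
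\end{Remark}

\begin{Remark}
Almost connectedness cannot be dropped from part 2. Let $R$ be the discrete ring of rational numbers with odd denominator, whose group of units is $1+2R$. The group
$$
Q=\left\{\begin{pmatrix}1&b\\0&c\end{pmatrix}\ \Big|\ b\in\mathbb R,\ c\in1+2R\right\}
$$
acts on $\hat V=\mathbb R\times2R$ by $(y,r)\mapsto(y+br,cr)$. The $1$-cocycle $\eta(q)=q(0,1)-(0,1)=(b,c-1)$ is a homeomorphism of $Q$ onto $\hat V$. Therefore
$$
\pi(L^1(G))\subset[C_0(Q)\lambda(L^1(Q))]=\K(L^2(Q)),
$$
and (S) holds by (\ref{ccr}). On the other hand, $Q$ is not unimodular and its action preserves the Haar measure of $\hat V$. So $G$ is not unimodular, and by (\ref{uni}) the weight $\varphi$ is not a trace.
\end{Remark}

\end{document}
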